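\documentclass[preprint,3p,12pt]{elsarticle}

\usepackage{booktabs}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Assumption}{Assumption}
\newtheorem{Remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bC}{\mathbf{C}}

\makeatletter
\def\ps@pprintTitle{%
  \let\@oddhead\@empty
  \let\@evenhead\@empty
  \let\@oddfoot\@empty
  \let\@evenfoot\@oddfoot
}
\makeatother

\begin{document}

\begin{frontmatter}

\title{An Elementary Proof of the Chi-square Limit for the Higher-order Scattering Transform of Gaussian Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Sheu and Wu proved that the quadratic scattering transform of a stationary Gaussian process, of any depth, converges after rescaling to a chi-square process, with an exponential rate in total variation at each time. We give a short proof of their theorems under the same assumptions and with the same rates. The transform is written as a mixture of ordinary monomials in a Gaussian process. An approximate Stein identity then follows by induction on the degree, and the one estimate it needs comes from Plancherel's theorem. No Wiener chaos expansion or contraction estimate is used. We also show that the limiting variance is positive unless the first layer vanishes.
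\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:introduction}

Mallat's scattering transform \cite{mallat} is a model of a convolutional neural network in which the filters are wavelets. When the activation is the square, as in \cite{balestriero}, it is called the \emph{scattering transform with the quadratic nonlinearity} (STQN). Its output at depth $M$ for an input $X$ is
\begin{equation*}
U[j_{1},\ldots,j_{M}]X=\Big|\cdots\big||X\star\psi_{j_{1}}|^{2}\star\psi_{j_{2}}\big|^{2}\cdots\star\psi_{j_{M}}\Big|^{2},
\end{equation*}
where $\psi_{j}$ is a wavelet at scale $2^{j}$.

For random inputs, much of the theory concerns two layers; see \cite{bruna} for moments and \cite{lswcentral,lswdouble,liu} for limit theorems. Arbitrary depth was reached by Liu, Sheu and Wu \cite{lsw}. For a stationary Gaussian input and $j_{M}\rightarrow\infty$, they showed that $U[j_{1},\ldots,j_{M}]X(t)$, divided by its mean, is within $O(2^{-j_{M}/2})$ of a chi-square variable in total variation (TV). They also obtained a multivariate bound of the same order and identified the limiting process. Their proof computes the Wiener--It\^o kernels of every layer recursively, bounds the error by norms of contractions of these kernels through the Malliavin calculus, and then finds the asymptotics of each norm. We know of no other proof. The quantitative Breuer--Major theorems in \cite{npp,bbl} concern functions of finitely many values of a Gaussian process, which the deeper layers are not. The application of the second-order Poincar\'e inequality to stationary processes in \cite{vidotto} requires an integrable covariance, which the assumptions of \cite{lsw} do not provide.

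In this paper we prove the three theorems of \cite{lsw} without decomposing any layer into chaoses. The input of the last layer is a mixture of monomials $Y(t-s_{1})\cdots Y(t-s_{n})$ in the Gaussian process $Y=X\star\psi_{j_{1}}$, and the error bounds use nothing about the mixing measure except that it is finite. Integrating by parts in one factor gives monomials of lower degree and a double time integral. The variance of that integral is a sum of integrals over four times, and in each of them three covariance factors join the four times in a path. Plancherel's theorem, applied along the path, gives the rate. A short computation with the mean of the layer also shows that the limiting variance is positive. The TV rate depends on this fact, which is used without proof in the arXiv version of \cite{lsw}.

The ingredients are classical. Mixtures of monomials are Volterra polynomials. The reduction of Stein's method to a variance bound by Gaussian integration by parts follows Nourdin and Peccati \cite{npstein} and Chatterjee \cite{chatterjee}, and the multivariate step is the Gaussian interpolation used in \cite{npr}. Estimating a pairing through its graph goes back at least to Breuer and Major \cite{bm}, and was developed under conditions on the spectral density in \cite{ab,af,als}. That the spectral density of $Y$ is both integrable and bounded is also the decisive fact in \cite{lsw}. Our contribution is the combination of these ideas that makes the kernel recursion and the contraction analysis unnecessary.

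Section \ref{sec:preliminary} fixes the setting and recalls the tools. Section \ref{sec:mainresult} states the results, with Theorems \ref{thm:TV}, \ref{thm:multi} and \ref{thm:fdd} numbered as in the arXiv version of \cite{lsw}. Section \ref{sec:proof} contains the proofs, and Table \ref{tab:symbols} collects the notation.

\begin{table}[ht]
\centering
\begin{tabular}{p{2.7cm}p{12cm}}
\toprule
{\bf Symbol} & {\bf Description}\\
\midrule
$x_{p:q}$, $x^{+}_{p:q}$ & The vector $(x_{p},\ldots,x_{q})$ and the sum of its entries\\
$n$, $L$ & The degree $2^{M-1}$ and the last scale $2^{j_{M}}$\\
$Y$, $R$, $g$ & The process $X\star\psi_{j_{1}}$, its covariance and its spectral density\\
$P_{s}(t)$ & The monomial $\prod_{k}Y(t-s_{k})$\\
$Z$, $\mu$ & The input $U[j_{1:M-1}]X$ of the last layer and its mixing measure\\
$F(t)$ & The rescaled wavelet transform $L^{1/2}Z\star\psi_{j_{M}}(Lt)$\\
$\mathcal{N}$ & A standard normal random variable\\
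$C$ & A constant depending only on $M$, $\psi$, $\|g\|_{1}$ and $\|g\|_{\infty}$, whose value may change from line to line\\
\bottomrule
\end{tabular}
\caption{Notation}\label{tab:symbols}
\end{table}

\section{Preliminaries}\label{sec:preliminary}

\subsection{Scattering transform}

Fix a real function $\psi\in L^{1}(\R)\cap L^{2}(\R)$ with $\int\psi=0$. Write $\psi_{j}(t)=2^{-j}\psi(2^{-j}t)$ for $j\in\mathbb{Z}$, and $\hat{\psi}(\lambda)=\int e^{-i\lambda t}\psi(t)\,dt$.

\begin{Assumption}\label{ass:wavelet}
The function $\hat{\psi}$ is integrable, and $\hat{\psi}(\lambda)=C_{\hat{\psi}}(\lambda)|\lambda|^{\alpha}$, where $\alpha>0$ and $C_{\hat{\psi}}$ is bounded and continuous with $C_{\hat{\psi}}(0)>0$.
\end{Assumption}

In particular, $\psi$ is bounded. The layers of STQN are defined by
\begin{equation*}
U[j_{1}]X=(X\star\psi_{j_{1}})^{2},\qquad U[j_{1:m+1}]X=\big(U[j_{1:m}]X\star\psi_{j_{m+1}}\big)^{2}.
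\end{equation*}

\subsection{Stationary Gaussian processes}

The input $X$ is a measurable version of a real, mean-square continuous, stationary Gaussian process. A spectral density $f$ is normalized so that the covariance at lag $t$ is $\int e^{i\lambda t}f(\lambda)\,d\lambda$.

\begin{Assumption}\label{ass:spectral}
The process $X$ has the spectral density $f_{X}(\lambda)=C_{X}(\lambda)|\lambda|^{\beta-1}$, where $0<\beta<1$, and $C_{X}\geq0$ is bounded, continuous and $O(|\lambda|^{-\beta-\varepsilon})$ at infinity for some $\varepsilon>0$.
\end{Assumption}

As in \cite{lsw}, we work under Assumptions \ref{ass:wavelet} and \ref{ass:spectral} with $2\alpha+\beta\geq1$. The process $Y=X\star\psi_{j_{1}}$ is centered, stationary and Gaussian, with covariance
\begin{equation}\label{eq:R}
R(t)=\int_{\R}e^{i\lambda t}g(\lambda)\,d\lambda,\qquad g(\lambda)=|\hat{\psi}(2^{j_{1}}\lambda)|^{2}f_{X}(\lambda).
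\end{equation}
The function $g$ is even and integrable. It is continuous, being $|\lambda|^{2\alpha+\beta-1}$ times a continuous function, and it is at most $\|\hat{\psi}\|_{\infty}^{2}\|C_{X}\|_{\infty}$ for $|\lambda|\geq1$. Hence $g$ is bounded. Since $R\star w(t)=\int e^{i\lambda t}g(\lambda)\hat{w}(\lambda)\,d\lambda$, Plancherel's theorem gives
\begin{equation}\label{eq:plancherel}
\|R(\cdot+c)\star w\|_{2}\leq2\pi\|g\|_{\infty}\|w\|_{2},\qquad c\in\R,\quad w\in L^{1}(\R)\cap L^{2}(\R).
\end{equation}

If $R(0)=0$, every layer vanishes. The normalization in Theorem \ref{thm:TV} is then undefined, and Theorems \ref{thm:multi} and \ref{thm:fdd} are trivial. We therefore assume $R(0)>0$.

\subsection{Monomials and the expansion of STQN}

For $s\in\R^{p}$, the \emph{monomial} of degree $p$ with lags $s$ is the stationary process
\begin{equation*}
P_{s}(t)=Y(t-s_{1})\cdots Y(t-s_{p}).
\end{equation*}
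The monomial of degree zero is $1$. By H\"older's inequality, each moment of $P_{s}(t)$ is bounded uniformly in $s$ and $t$. Thus a \emph{mixture} of monomials, that is, an integral of them against a finite signed measure, has moments of all orders. This justifies the uses of Fubini's theorem below.

\begin{Lemma}\label{lem:mixture}
For each $m\geq1$ there is a signed measure $\mu_{m}$ on $\R^{2^{m}}$, invariant under permutations of the coordinates and of total variation $\|\mu_{m}\|\leq\|\psi\|_{1}^{2^{m}-2}$, such that
\begin{equation*}
U[j_{1:m}]X(t)=\int P_{s}(t)\,\mu_{m}(ds).
\end{equation*}
\end{Lemma}

The proof is in Section \ref{sec:proof:mixture}. Expectations of monomials are computed by the following formula.

\begin{Lemma}[Isserlis' formula {\cite[Theorem 1.28]{janson}}]\label{lem:isserlis}
If $\xi_{1},\ldots,\xi_{p}$ are centered and jointly Gaussian, then $\E[\xi_{1}\cdots\xi_{p}]$ is the sum of $\prod_{\{k,\ell\}\in\pi}\E[\xi_{k}\xi_{\ell}]$ over all partitions $\pi$ of $\{1,\ldots,p\}$ into pairs.
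\end{Lemma}

Consequently, the covariance of two such products is the sum over those pairings of all their factors that contain a \emph{crossing pair}, meaning a pair with one factor from each product.

\subsection{Gaussian integration by parts and Stein's equation}

For a functional $\Phi$ of $Y$ and $u\in\R$, put $\nabla_{u}\Phi=\frac{d}{dx}\Phi\big(Y+xR(\cdot-u)\big)\big|_{x=0}$. In particular, $\nabla_{u}Y(v)=R(v-u)$. If $\Phi$ is a $C^{1}$ function, with polynomially bounded gradient, of finitely many mixtures of monomials, then
\begin{equation}\label{eq:ibp}
\E[Y(u)\Phi]=\E[\nabla_{u}\Phi].
\end{equation}
Indeed, write $Y=Y'+\xi R(\cdot-u)$ with $\xi=Y(u)/R(0)$. Then $Y'$ is independent of $\xi$. Given $Y'$, each mixture is a polynomial in $\xi$, and \eqref{eq:ibp} is the one-dimensional identity $\E[\xi f(\xi)]=\Var(\xi)\E[f'(\xi)]$.

The TV distance between the laws of two real random variables is
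\begin{equation*}
d_{\textup{TV}}(V,V')=\sup_{h}\big|\E[h(V)]-\E[h(V')]\big|,
\end{equation*}
where $h$ ranges over the Borel functions from $\R$ to $[0,1]$. By the regularity of Borel measures, continuous $h$ give the same supremum.

\begin{Lemma}[Stein's equation {\cite[Proposition 3.2.2 and Theorem 3.3.1]{npbook}}]\label{lem:stein}
For every continuous $h:\R\rightarrow[0,1]$ there is $f_{h}\in C^{1}(\R)$ such that $\|f_{h}'\|_{\infty}\leq2$ and $f_{h}'(x)-xf_{h}(x)=h(x)-\E[h(\mathcal{N})]$ for all $x$.
\end{Lemma}

\section{Main Results}\label{sec:mainresult}

Fix $M\geq2$ and $j_{1},\ldots,j_{M-1}\in\mathbb{Z}$. Put $n=2^{M-1}$, $Z=U[j_{1:M-1}]X$ and $\mu=\mu_{M-1}$. For $j_{M}\in\mathbb{Z}$, put $L=2^{j_{M}}$, $\sigma_{j_{M}}^{2}=\E[U[j_{1:M}]X(0)]$ and
\begin{equation}\label{eq:F}
F(t)=L^{1/2}Z\star\psi_{j_{M}}(Lt)=\iint a_{t}(u)P_{s}(u)\,du\,\mu(ds),\qquad a_{t}(u)=L^{-1/2}\psi\Big(t-\frac{u}{L}\Big).
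\end{equation}
Then $F(t)^{2}=2^{j_{M}}U[j_{1:M}]X(2^{j_{M}}t)$, and $\E[F(t)]=0$ because $\int\psi=0$. The weights $a_{t}$ are integrable and satisfy
\begin{equation}\label{eq:weights}
\|a_{t}\|_{2}=\|\psi\|_{2},\qquad\|a_{t}\|_{\infty}=L^{-1/2}\|\psi\|_{\infty}.
\end{equation}
Given $d\geq1$ and $t_{1},\ldots,t_{d}\in\R$, let $\bF$ be the vector with entries $F_{k}=F(t_{k})$, and let $\bC$ be its covariance matrix.

\subsection{Convergence Rate in Total Variation}

The factor $L^{-1/2}$ in \eqref{eq:weights} produces all the rates in this paper, through the following estimate.

\begin{Lemma}\label{lem:variance}
Let $P$ and $Q$ be monomials of degree at most $n$, let $t,t',c\in\R$, and put
\begin{equation*}
B=\iint a_{t}(u)a_{t'}(v)R(u-v+c)P(u)Q(v)\,du\,dv.
\end{equation*}
Then $\Var(B)\leq C/L$, uniformly in $t$, $t'$, $c$ and the lags of $P$ and $Q$.
\end{Lemma}

It implies that $\bF$ nearly satisfies the integration by parts formula of a normal vector.

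\begin{Proposition}\label{prop:stein}
If $\phi\in C^{1}(\R^{d})$ and $\|\phi'\|_{\infty}:=\max_{\ell}\|\partial_{\ell}\phi\|_{\infty}<\infty$, then for $1\leq k\leq d$,
\begin{equation}\label{eq:approx}
\Big|\E[F_{k}\phi(\bF)]-\sum_{\ell=1}^{d}\bC(k,\ell)\,\E[\partial_{\ell}\phi(\bF)]\Big|\leq Cd\,\|\phi'\|_{\infty}L^{-1/2}.
\end{equation}
\end{Proposition}

To describe the limit of the covariance, define for $p=2,4,\ldots,n$
\begin{align}
K_{p}(\lambda_{1:p})&=\binom{n}{p}\int e^{-i(\lambda_{1}s_{1}+\cdots+\lambda_{p}s_{p})}\,\E[P_{s_{p+1:n}}(0)]\,\mu(ds),\label{eq:K}\\
\Lambda_{p}(\lambda_{1:p})&=|K_{p}(\lambda_{1:p})|^{2}g(\lambda_{1})\cdots g(\lambda_{p}),\notag
\end{align}
and set
\begin{equation}\label{eq:kappa}
c^{(p)}=\int_{\R^{p-1}}\Lambda_{p}(\lambda_{1:p-1},-\lambda^{+}_{1:p-1})\,d\lambda_{1:p-1},\qquad\kappa=\sum_{p=2,4,\ldots,n}p!\,c^{(p)}.
\end{equation}

\begin{Proposition}\label{prop:cov}
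(a) The constant $\kappa$ is finite, and for all $t,t'\in\R$,
\begin{equation}\label{eq:covlimit}
\lim_{j_{M}\rightarrow\infty}\E[F(t)F(t')]=\kappa\int_{\R}e^{i(t-t')z}|\hat{\psi}(z)|^{2}\,dz.
\end{equation}
In particular, $2^{j_{M}}\sigma_{j_{M}}^{2}\rightarrow\kappa\|\hat{\psi}\|_{2}^{2}$.

(b) We have $\kappa>0$, and $\sigma_{j_{M}}^{2}>0$ for every $j_{M}\in\mathbb{Z}$.
\end{Proposition}

The two propositions and Stein's equation give the rate.

\begin{Theorem}\label{thm:TV}
Suppose that Assumptions \ref{ass:wavelet} and \ref{ass:spectral} hold with $2\alpha+\beta\geq1$, and that $X\star\psi_{j_{1}}$ is not the zero process. Then for all $M\geq2$, $j_{1:M}\in\mathbb{Z}^{M}$ and $t\in\R$,
\begin{equation*}
d_{\textup{TV}}\Big(\frac{1}{\sigma_{j_{M}}^{2}}U[j_{1:M}]X(t),\,\mathcal{N}^{2}\Big)\leq\frac{C}{2^{j_{M}}\sigma_{j_{M}}^{2}}\,2^{-j_{M}/2}.
\end{equation*}
For fixed $j_{1:M-1}$, the right hand side is $O(2^{-j_{M}/2})$ as $j_{M}\rightarrow\infty$.
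\end{Theorem}

\subsection{Multivariate Normal Approximation and the Limiting Process}

\begin{Theorem}\label{thm:multi}
Suppose that Assumptions \ref{ass:wavelet} and \ref{ass:spectral} hold with $2\alpha+\beta\geq1$, and let $\bN$ be a centered normal vector with the same covariance matrix $\bC$ as $\bF$. If $h:\R^{d}\rightarrow\R$ is twice differentiable and $\|h''\|_{\infty}:=\max_{k,\ell}\|\partial_{k}\partial_{\ell}h\|_{\infty}<\infty$, then for every $j_{M}\in\mathbb{Z}$,
\begin{equation*}
\big|\E[h(\bF)]-\E[h(\bN)]\big|\leq Cd^{2}\|h''\|_{\infty}2^{-j_{M}/2}.
\end{equation*}
\end{Theorem}

Together with \eqref{eq:covlimit}, this determines the limit of the whole process.

\begin{Theorem}\label{thm:fdd}
Under the assumptions of Theorem \ref{thm:multi}, let $G$ be the centered stationary Gaussian process whose covariance is the right hand side of \eqref{eq:covlimit}. As $j_{M}\rightarrow\infty$, the finite dimensional distributions of $\{2^{j_{M}}U[j_{1:M}]X(2^{j_{M}}t)\}_{t\in\R}$ converge to those of $G^{2}$, and
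\begin{equation*}
\Cov\big(G^{2}(t),G^{2}(t')\big)=2\kappa^{2}\Big[\int_{\R}e^{i(t-t')z}|\hat{\psi}(z)|^{2}\,dz\Big]^{2}.
\end{equation*}
\end{Theorem}

\begin{Remark}
This remark only compares notation with \cite{lsw}, and the proofs do not use it. The constants $c^{(p)}$ in \eqref{eq:kappa} are the ones that appear there. Let $\gamma(\lambda)=\hat{\psi}(2^{j_{1}}\lambda)\sqrt{f_{X}(\lambda)}$, which extends continuously to $\lambda=0$. Expanding $P_{s}(0)$ in Wick products \cite[Chapter 3]{janson} shows that $K_{p}\gamma^{\otimes p}$ is the symmetric Wiener--It\^o kernel of order $p$ of $Z(0)$. In \cite{lsw}, $c^{(p)}$ is the integral over $\{\lambda^{+}_{1:p}=0\}$ of the squared modulus of a recursively defined version of this kernel. Each step of that recursion yields a bounded continuous function times a tensor power of $\gamma$. Hence both versions are continuous, and they agree everywhere. Theorem 2 of \cite{lsw} also displays a sum of contraction norms as an intermediate bound. That quantity belongs to the method of \cite{lsw}, and Theorem \ref{thm:multi} gives the final estimate directly.
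\end{Remark}

\begin{Remark}
The proofs use $X$ only through $Y$. They therefore cover Gaussian inputs with stationary increments whenever $Y$ is centered and stationary with a bounded continuous spectral density. The condition $C_{\hat{\psi}}(0)>0$ serves only to show that $\E[Z(0)]>0$. For wavelets with $\hat{\psi}=0$ near the origin, the results hold whenever $Z$ is not the zero process.
\end{Remark}

\section{Proof}\label{sec:proof}

\subsection{Proof of Lemma \ref{lem:mixture}}\label{sec:proof:mixture}

Take $\mu_{1}=\delta_{(0,0)}$. Given $\mu_{m}$, let $\nu$ be the image of $\mu_{m}(ds)\,\psi_{j_{m+1}}(v)\,dv$ under the map $(s,v)\mapsto s+(v,\ldots,v)$. Then $U[j_{1:m}]X\star\psi_{j_{m+1}}(t)=\int P_{s}(t)\,\nu(ds)$ and $\|\nu\|\leq\|\mu_{m}\|\|\psi\|_{1}$. Squaring replaces $\nu$ by $\nu\otimes\nu$. Since $P_{s}$ is symmetric in $s$, we may take $\mu_{m+1}$ to be the symmetrization of $\nu\otimes\nu$. \qed

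\subsection{Proof of Lemma \ref{lem:variance}}

The variance of $B$ is the integral over $(u,v,u',v')\in\R^{4}$ of
\begin{equation*}
a_{t}(u)a_{t'}(v)a_{t}(u')a_{t'}(v')\,R(u-v+c)R(u'-v'+c)\,\Cov\big(P(u)Q(v),P(u')Q(v')\big).
\end{equation*}
By Lemma \ref{lem:isserlis}, the covariance is a sum over at most $C$ pairings, each of which has a crossing pair. Fix a pairing and one of its crossing pairs. This pair joins one of the times $u,v$, which we rename $x_{2}$, to one of $u',v'$, which we rename $x_{3}$. Call the other unprimed time $x_{1}$ and the other primed time $x_{4}$. Since $R$ is even, the chosen pair and the two displayed factors $R$ form the path
\begin{equation*}
R_{1}(x_{1}-x_{2})\,R_{2}(x_{2}-x_{3})\,R_{3}(x_{3}-x_{4}),
\end{equation*}
where $R_{1},R_{2},R_{3}$ are translates of $R$.

By \eqref{eq:R}, each of the $r<2n$ remaining pairs contributes a factor
\begin{equation*}
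R(x_{k}-x_{\ell}+c')=\int_{\R}e^{i\lambda x_{k}}e^{-i\lambda x_{\ell}}e^{i\lambda c'}g(\lambda)\,d\lambda,
\end{equation*}
where $c'$ is a difference of lags and $k=\ell$ is allowed. For fixed frequencies, the exponentials can be absorbed into the four weights without changing their moduli. The contribution of the pairing is therefore an integral, against a measure of mass $\|g\|_{1}^{r}$, of expressions
\begin{equation*}
\int_{\R}w_{1}\cdot R_{1}\star\Big(w_{2}\cdot R_{2}\star\big(w_{3}\cdot(R_{3}\star w_{4})\big)\Big)\,dx_{1},
\end{equation*}
in which each $|w_{k}|$ equals $|a_{t}|$ or $|a_{t'}|$. By the Cauchy--Schwarz inequality, \eqref{eq:plancherel} and \eqref{eq:weights}, such an expression has modulus at most
\begin{equation*}
(2\pi\|g\|_{\infty})^{3}\|w_{1}\|_{2}\|w_{2}\|_{\infty}\|w_{3}\|_{\infty}\|w_{4}\|_{2}=(2\pi\|g\|_{\infty})^{3}\|\psi\|_{2}^{2}\|\psi\|_{\infty}^{2}L^{-1}.
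\end{equation*}
Summing over the pairings proves the lemma. \qed

\subsection{Proof of Proposition \ref{prop:stein}}

Since $\bF$ is centered, adding an affine function to $\phi$ does not change the left hand side of \eqref{eq:approx}. At the cost of at most doubling $\|\phi'\|_{\infty}$, we may thus assume that
\begin{equation}\label{eq:centered}
\E[\phi(\bF)]=0\quad\text{and}\quad\E[\partial_{\ell}\phi(\bF)]=0,\quad\ell=1,\ldots,d.
\end{equation}
It remains to bound $\E[F_{k}\phi(\bF)]$. For $s\in\R^{p}$, put
\begin{equation*}
J(s)=\int_{\R}a_{t_{k}}(u)\,\E[P_{s}(u)\phi(\bF)]\,du,\qquad\eta_{p}=\sup_{s\in\R^{p}}|J(s)|.
\end{equation*}
Then $|\E[F_{k}\phi(\bF)]|\leq\|\mu\|\eta_{n}$ by \eqref{eq:F}, and $\eta_{0}=0$ by \eqref{eq:centered}.

Let $2\leq p\leq n$, and let $s^{(m)}$ be $s$ with $s_{1}$ and $s_{m}$ deleted. Applying \eqref{eq:ibp} to the factor $Y(u-s_{1})$ of $P_{s}(u)$ gives
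\begin{equation}\label{eq:recursion}
J(s)=\sum_{m=2}^{p}R(s_{1}-s_{m})J(s^{(m)})+\sum_{\ell=1}^{d}\E[A_{\ell}\,\partial_{\ell}\phi(\bF)],
\end{equation}
where $A_{\ell}=\int a_{t_{k}}(u)P_{s_{2:p}}(u)\nabla_{u-s_{1}}F_{\ell}\,du$. By \eqref{eq:F} and the symmetry of $\mu$,
\begin{equation*}
A_{\ell}=n\int\Big[\iint a_{t_{k}}(u)a_{t_{\ell}}(v)R(u-v+s_{1}'-s_{1})P_{s_{2:p}}(u)P_{s'_{2:n}}(v)\,du\,dv\Big]\mu(ds').
\end{equation*}
Lemma \ref{lem:variance} applies to the bracket, so Minkowski's inequality gives $\Var(A_{\ell})^{1/2}\leq CL^{-1/2}$. By \eqref{eq:centered}, each term of the last sum in \eqref{eq:recursion} equals $\Cov(A_{\ell},\partial_{\ell}\phi(\bF))$. The Cauchy--Schwarz inequality now yields
\begin{equation*}
\eta_{p}\leq(p-1)R(0)\,\eta_{p-2}+Cd\,\|\phi'\|_{\infty}L^{-1/2}.
\end{equation*}
Taking $p=2,4,\ldots,n$ in turn proves \eqref{eq:approx}. \qed

\subsection{Proof of Proposition \ref{prop:cov}}

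{\bf (a)} Expand $\Cov(P_{s}(t),P_{s'}(0))$ by Lemma \ref{lem:isserlis} and integrate against $\mu(ds)\mu(ds')$. The number $p$ of crossing pairs is positive and even, and these pairs can be chosen in $p!\binom{n}{p}^{2}$ ways. All choices contribute equally, because $\mu$ is symmetric. Summing over the pairings of the other factors, and then using \eqref{eq:R} and \eqref{eq:K}, we obtain
\begin{align*}
\Cov(Z(t),Z(0))&=\sum_{p}p!\binom{n}{p}^{2}\iint\E[P_{s_{p+1:n}}(0)]\,\E[P_{s'_{p+1:n}}(0)]\prod_{k=1}^{p}R(t-s_{k}+s_{k}')\,\mu(ds)\mu(ds')\\
&=\sum_{p}p!\int_{\R^{p}}e^{it\lambda^{+}_{1:p}}\Lambda_{p}(\lambda_{1:p})\,d\lambda_{1:p}.
\end{align*}
Thus $Z$ has the spectral density
\begin{equation*}
f_{Z}(\xi)=\sum_{p}p!\int_{\R^{p-1}}\Lambda_{p}(\lambda_{1:p-1},\xi-\lambda^{+}_{1:p-1})\,d\lambda_{1:p-1}.
\end{equation*}
Since $K_{p}$ and $g$ are bounded and continuous, the integrand is continuous in $\xi$ and at most $Cg(\lambda_{1})\cdots g(\lambda_{p-1})$. Hence $f_{Z}$ is bounded and continuous, and $f_{Z}(0)=\kappa$. As $\int a_{t}(u)e^{iu\xi}\,du=L^{1/2}e^{itL\xi}\hat{\psi}(L\xi)$, we have
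\begin{equation}\label{eq:covF}
\E[F(t)F(t')]=\int_{\R}e^{i(t-t')z}|\hat{\psi}(z)|^{2}f_{Z}(z/L)\,dz,
\end{equation}
and \eqref{eq:covlimit} follows by dominated convergence.

{\bf (b)} In Isserlis' formula for $\E[P_{s}(0)]$, the first factor has $n-1$ possible partners. By the symmetry of $\mu$ and \eqref{eq:K},
\begin{equation*}
\E[Z(0)]=(n-1)\int R(s_{1}-s_{2})\,\E[P_{s_{3:n}}(0)]\,\mu(ds)=\frac{2}{n}\int_{\R}K_{2}(\lambda,-\lambda)g(\lambda)\,d\lambda.
\end{equation*}
Suppose that $\E[Z(0)]>0$. Then the last integrand is not almost everywhere zero, so
\begin{equation*}
\kappa\geq2c^{(2)}=2\int_{\R}|K_{2}(\lambda,-\lambda)g(\lambda)|^{2}\,d\lambda>0.
\end{equation*}
It follows that $f_{Z}(z/L)>0$ for small $z$. Also $\hat{\psi}(z)\neq0$ for small $z\neq0$, by Assumption \ref{ass:wavelet}. Hence \eqref{eq:covF} with $t=t'$ gives $\sigma_{j_{M}}^{2}>0$. Thus, if layer $M-1$ has positive mean, so does layer $M$. The first layer has mean $R(0)>0$, and (b) follows by induction on $M$. \qed

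\subsection{Proof of Theorem \ref{thm:TV}}

Let $\tau=L^{1/2}\sigma_{j_{M}}$ and $V=F(t/L)/\tau$, so that $V$ has variance one and $V^{2}=\sigma_{j_{M}}^{-2}U[j_{1:M}]X(t)$. Let $h:\R\rightarrow[0,1]$ be continuous. Lemma \ref{lem:stein} and Proposition \ref{prop:stein}, with $d=1$ and $\phi(x)=\tau^{-1}f_{h}(x/\tau)$, give
\begin{equation*}
\big|\E[h(V)]-\E[h(\mathcal{N})]\big|=\big|\E[Vf_{h}(V)]-\E[f_{h}'(V)]\big|\leq C\tau^{-2}L^{-1/2}.
\end{equation*}
Therefore $d_{\textup{TV}}(V^{2},\mathcal{N}^{2})\leq d_{\textup{TV}}(V,\mathcal{N})\leq C\tau^{-2}L^{-1/2}$. By Proposition \ref{prop:cov}, $\tau^{2}$ has a positive limit as $j_{M}\rightarrow\infty$. \qed

\subsection{Proof of Theorem \ref{thm:multi}}

Mollifying $h$ with an even kernel does not increase $\|h''\|_{\infty}$ and approximates $h$ uniformly, so we may assume that $h\in C^{2}$. Take $\bN=(N_{1},\ldots,N_{d})$ independent of $\bF$, and put $\bF_{\theta}=\bF\sin\theta+\bN\cos\theta$ for $0\leq\theta\leq\pi/2$. Since the gradient of $h$ grows at most linearly,
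\begin{equation}\label{eq:interpolation}
\frac{d}{d\theta}\E[h(\bF_{\theta})]=\sum_{k=1}^{d}\Big(\cos\theta\ \E[F_{k}\partial_{k}h(\bF_{\theta})]-\sin\theta\ \E[N_{k}\partial_{k}h(\bF_{\theta})]\Big).
\end{equation}
Let $S_{k}=\sum_{\ell}\bC(k,\ell)\E[\partial_{\ell}\partial_{k}h(\bF_{\theta})]$. Gaussian integration by parts, given $\bF$, and Proposition \ref{prop:stein}, given $\bN$, show respectively that
\begin{equation*}
\E[N_{k}\partial_{k}h(\bF_{\theta})]=S_{k}\cos\theta,\qquad\big|\E[F_{k}\partial_{k}h(\bF_{\theta})]-S_{k}\sin\theta\big|\leq Cd\,\|h''\|_{\infty}L^{-1/2}.
\end{equation*}
The terms $S_{k}$ cancel in \eqref{eq:interpolation}, so the derivative has modulus at most $Cd^{2}\|h''\|_{\infty}L^{-1/2}$. Integration over $\theta$ completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:fdd}}

Apply Theorem \ref{thm:multi} to $h(x)=\cos\langle\zeta,x\rangle$ and $h(x)=\sin\langle\zeta,x\rangle$, where $\zeta\in\R^{d}$. This gives $\E[e^{i\langle\zeta,\bF\rangle}]-e^{-\langle\zeta,\bC\zeta\rangle/2}\rightarrow0$ as $j_{M}\rightarrow\infty$. By \eqref{eq:covlimit} and L\'evy's continuity theorem, $\bF$ converges in law to $(G(t_{1}),\ldots,G(t_{d}))$. Squaring the coordinates gives the stated convergence. Finally, $\Cov(G^{2}(t),G^{2}(t'))=2\Cov(G(t),G(t'))^{2}$ by Lemma \ref{lem:isserlis}. \qed

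\end{document}
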